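\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[A comparison criterion for crossed products]
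{A criterion for strict comparison and $\cZ$-stability of crossed
products of simple C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a simple unital C*-algebra whose uniform tracial ultrapower
has enough projections, for example an infinite dimensional one with a
unique tracial state. We show that a simple reduced crossed product of
$A$ by an arbitrary discrete group has strict comparison by traces if
and only if the tracially small elements of $A$ become Cuntz small in
the crossed product. In the separable nuclear case this characterizes
$\cZ$-stability. We assume neither comparison for $A$, nor exactness,
nor a Rokhlin property. It follows that strict comparison passes from an
intermediate C*-algebra of an outer crossed product to all larger ones.
We also show that if $A$ is exact with finite radius of comparison, then
one automorphism with the weak tracial Rokhlin property forces strict
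comparison for the whole crossed product.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec_intro}

To apply the classification theorem to a simple crossed product, one
must decide whether it is $\cZ$-stable. For simple separable nuclear
nonelementary C*-algebras, this is now known to be equivalent to strict
comparison \cite{EHSSTW, OA2}. Strict comparison remains meaningful and
useful without nuclearity. The underlying problem is therefore to say
exactly when a crossed product has strict comparison.

The usual results are permanence theorems. Hirshberg and Orovitz
\cite{HO} proved that tracial $\cZ$-absorption passes to crossed
products by finite groups and by $\mathbb{Z}$ under Rokhlin type
conditions. Amini, Golestani, Jamali, and Phillips \cite{AGJP} extended
this to nonunital algebras and, for finite groups, to intermediate
algebras. For amenable groups acting on simple separable unital nuclear
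stably finite $\cZ$-stable algebras, no Rokhlin condition is needed
\cite{OA1}, and Gardella \cite{Ga} extended this to amenable actions.
Without $\cZ$-stability, pureness has been obtained for automorphisms
lying over minimal homeomorphisms and for compact group actions with
Rokhlin type properties \cite{ABMPS}. Bell \cite{Be} treated strongly
outer actions of finite groups on selfless algebras.

All these results assume that the coefficient algebra is already
regular. That assumption is not necessary (Example~\ref{ex_vill}). Our
main result is a necessary and sufficient condition. It applies to the
algebras we call \emph{tracially regular} (Definition~\ref{def_reg}). An
infinite dimensional simple unital C*-algebra with a tracial state is
tracially regular if it has finitely many extreme tracial states, or if
it has strict comparison by traces.

\begin{thmx}\label{thmA}
Let $A$ be a simple unital tracially regular C*-algebra, let $G$ be a
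discrete group, and let $B$ be the reduced crossed product of $A$ by an
action, or a twisted action, of $G$. Suppose that $B$ is simple. Then
the following are equivalent.
\begin{enumerate}
\item\label{A1}
$B$ has strict comparison by traces.
\item\label{A2}
Some simple C*-algebra $D$ with $A \subseteq D \subseteq B$ has strict
comparison by traces.
\item\label{A3}
For every $b \in A_+ \setminus \{0\}$ there is $\delta > 0$ such that
every $a \in A_+$ with $\sup_{\tau \in T(A)} d_\tau(a) < \delta$
satisfies $a \precsim b$ in $B$.
\end{enumerate}
These conditions imply that $B$ is pure, and that $B$ is purely infinite
or has stable rank one. If $B$ is separable and nuclear, they are
equivalent to $\cZ$-stability of $B$.
\end{thmx}

The point of \eqref{A3} is that it tests only elements of $A$, and only
arbitrarily small ones. One may compare the theorem of Kerr and Szab\'o
\cite{KS}, which derives $\cZ$-stability for free minimal actions of
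infinite amenable groups on compact metrizable spaces from the small
boundary property and dynamical comparison. Tracial regularity and
\eqref{A3} play the roles of these two hypotheses.

Reduced crossed products of simple C*-algebras by pointwise outer
actions are simple \cite{Ki}. So Theorem~\ref{thmA} has the following
immediate consequence.

\begin{corx}\label{corB}
Let $\alpha$ be a pointwise outer action of a discrete group $G$ on a
simple unital tracially regular C*-algebra $A$. If $C^*_r(H, A, \alpha)$
has strict comparison by traces for one subgroup $H$, then so does
$C^*_r(K, A, \alpha)$ for every subgroup $K$ containing $H$.
\end{corx}

By \cite{CS}, these are all the intermediate C*-algebras containing
$C^*_r(H, A, \alpha)$. For $H = \{1\}$, the corollary applies to every
simple unital exact stably finite tracially $\cZ$-absorbing algebra,
since these have strict comparison \cite{HO}. The group need not be
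amenable or even exact.

The next result uses the criterion for algebras which fail strict
comparison. The theorem on integer actions in \cite{AGJP} assumes both
tracial $\cZ$-absorption and a Rokhlin property. We show that the second
assumption can produce regularity by itself.

\begin{thmx}\label{thmC}
Let $A$, $G$, and $B$ be as in Theorem~\ref{thmA}, with $A$ exact.
Suppose that some $g \in G$ acts by an automorphism $\alpha_g$ with the
weak tracial Rokhlin property. If $A$ has finite radius of comparison,
or if $\alpha_g$ is approximately inner, then $B$ has strict comparison
by traces. In particular, $B$ is $\cZ$-stable if it is separable and
nuclear.
\end{thmx}

The proof of Theorem~\ref{thmA} compares elements of $B$ up to an error
in the ideal generated by the trace kernel ideal of $A$, and then
absorbs this error using \eqref{A3}. The main tool is a paving theorem
(Theorem~\ref{thm_pave}), uniform over an arbitrary trace simplex. It is
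a weak form of Popa's free independence theorem \cite{Po}, which Robert
used in \cite{Ro} to pass from strict comparison to selflessness.
Uniform free independence is developed for Bauer simplices in
\cite{JRW}, where it is also explained why it cannot hold beyond them.
Our weaker form is the Leinert type condition of Popa and Vaes
\cite{PV}, from whom we also take the idea of dilating to a free
situation. We obtain it by a discrete version of Voiculescu's liberation
process. The use of real rank zero in place of central sequences follows
\cite{EHSSTW, OA3}. For nonamenable groups we use the Furstenberg
boundary, in the spirit of Ozawa's work \cite{Oz}.

We treat only unital algebras, and only comparison by traces. We do not
know whether Theorem~\ref{thmA} holds without tracial regularity, for
instance for the algebras of \cite{To26}.

\medskip

The paper is organized as follows. Section~\ref{sec_reg} introduces
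tracial regularity, and Section~\ref{sec_pave} contains the paving
theorem. Sections~\ref{sec_am} and~\ref{sec_nonam} prove the same
comparison estimate for amenable and for nonamenable groups. We prove
Theorem~\ref{thmA} in Section~\ref{sec_crit} and Theorem~\ref{thmC} in
Section~\ref{sec_int}.

\medskip

We use the following notation. The tracial state space of $D$ is $T(D)$.
Traces are extended to matrices without normalization, and
$d_\tau(a) = \lim_n \tau(a^{1/n})$. Cuntz subequivalence is written
$\precsim$. If $a, c \geq 0$, $\lambda \geq 0$, and
$a \leq \lambda + c$, then $(a - \lambda)_+ \precsim c$. A simple unital
C*-algebra $D$ has \emph{strict comparison by traces} if $a \precsim b$
whenever $a, b \in M_\infty(D)_+$, $b \neq 0$, and
$d_\tau(a) < d_\tau(b)$ for all $\tau \in T(D)$. For
$T(D) = \varnothing$ this is pure infiniteness. If $D$ is simple,
unital, and infinite dimensional, every nonzero hereditary subalgebra
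contains any finite number of orthogonal nonzero positive elements, with
$\sup_\tau d_\tau$ as small as we like. A \emph{partition} is a finite
family of projections with sum $1$.

\section{Tracially regular C*-algebras}\label{sec_reg}

Let $A$ be simple and unital, with $T(A) \neq \varnothing$. Fix a free
ultrafilter $\omega$ on $\mathbb{N}$. Let $A_\omega$ be the norm
ultrapower, and set
\[
J = \Big\{ (a_i) \in A_\omega \colon
 \lim_{i \to \omega} \sup_{\tau \in T(A)} \tau(a_i^* a_i) = 0 \Big\},
\qquad M = A_\omega / J.
\]
Let $\cT$ be the weak* closure of the set of limit traces on $M$. It is
compact and convex. Write $\|x\|_{2,\tau} = \tau(x x^*)^{1/2}$. Then
$\|x\|_2 = \sup_{\tau \in \cT} \|x\|_{2,\tau}$ is a norm on $M$.

\begin{definition}\label{def_reg}
We call $A$ \emph{tracially regular} if $T(A) \neq \varnothing$ and the
following hold in $M$ and in all matrix algebras over $M$.
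\begin{enumerate}
\item[(R1)] In every corner, the selfadjoint elements with finite
spectrum are $\|\cdot\|_2$-dense in the selfadjoint elements.
\item[(R2)] For every $n$, every projection is a sum of $n$ equivalent
orthogonal projections.
\item[(R3)] Two projections on which every $\tau \in \cT$ agrees are
equivalent.
\end{enumerate}
\end{definition}

This is a variant of the regularity of tracially complete C*-algebras
introduced in \cite{EHSSTW}. It passes to matrix algebras, and forces
$A$ to be infinite dimensional. For the corresponding properties in the
presence of uniform property~$\Gamma$, see \cite[Section~1.2]{JRW}. We
check the two cases named in the introduction. The next lemma is due to
Thiel \cite[Section~2]{Th}.

\begin{lemma}\label{lem_rank}
Let $D$ be simple, unital, and infinite dimensional, let $g \in D_+$,
and let $\eta > 0$. There is a positive contraction
$q \in M_\infty(D)$ such that
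$\tau(g) - \eta \leq \tau(q) \leq d_\tau(q) \leq \tau(g)$ for all
$\tau \in T(D)$.
\end{lemma}

\begin{proof}
Choose $b \in D_+ \setminus \{0\}$ with $d_\tau(b) \leq \eta$ for all
$\tau$, and write $1 = \sum_j y_j^* b y_j$. Then
$c = \sum_j b^{1/2} y_j g y_j^* b^{1/2}$ has $\tau(c) = \tau(g)$ and
$d_\tau(c) \leq \eta$. Take
$q = \bigoplus_{j \geq 1} \min((c - j)_+, 1)$. We have
$d_\tau(q) \leq \tau(c)$ and
$\tau(q) = \tau((c - 1)_+) \geq \tau(c) - \eta$.
\end{proof}

\begin{proposition}\label{prop_reg}
Let $A$ be simple, unital, and infinite dimensional, with
$T(A) \neq \varnothing$. If $A$ has finitely many extreme tracial
states, or has strict comparison by traces, then $A$ is tracially
regular.
\end{proposition}

\begin{proof}
Both hypotheses pass to matrix algebras, so we consider only $M$. In the
first case, $M$ is a finite direct sum of II$_1$ factors. Assume strict
comparison.

We claim that if $c, k \in M$ are positive contractions with $kc = c$,
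and $t \in [0,1]$, then there is a projection $p$ with $kp = p$ and
$\tau(p) = t \tau(c)$ for all $\tau \in \cT$. Since $k = \min(c + k, 1)$
and $c = (c + k - 1)_+$, there are lifts to positive contractions with
$k_i c_i = c_i$. Apply Lemma~\ref{lem_rank} to $(1 - 1/i) t c_i$ with
$\eta = 1/i$, getting $q_i$. Then $q_i \precsim c_i$. So there is $x_i$
with $x_i^* x_i = (q_i - 1/i)_+$ and
$x_i x_i^* \in \overline{c_i A c_i}$. Since
$d_\tau(q_i) - \tau(x_i^* x_i) \to 0$ uniformly in $\tau$, the sequence
$(x_i x_i^*)$ defines the required projection.

For (R3), lift the projections $p, q$ to positive contractions
$a_i, b_i$. Then $a_i' = (2a_i - 1)_+$ and $\min(2a_i, 1)$ also lift
$p$, and similarly for $q$. So there are $\eta_i > 0$ with
$\eta_i \to 0$ along $\omega$ such that
$d_\tau(a_i') \leq d_\tau(b_i') + \eta_i$ for all $\tau$. By
Lemma~\ref{lem_rank}, choose $r_i$ with
$\eta_i < d_\tau(r_i) \leq 3 \eta_i$. Then
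$a_i' \precsim b_i' \oplus r_i$. Hence
$(a_i' - 1/i)_+ = y_i^* y_i + z_i^* z_i$, with $\min(2b_i, 1) y_i = y_i$
and $\tau(z_i^* z_i) \leq 3 \eta_i$. In $M$ we get $y^* y = p$ and
$y y^* \leq q$. Equality of traces gives $y y^* = q$.

Condition (R2) follows from (R3) and repeated use of the claim, with
$c = k$ a projection.

For (R1), let $0 \leq h \leq 1$, and put
$h_j = \min((nh - j + 1)_+, 1)$ for $j = 1, \ldots, n$. Then
$h = \frac{1}{n} \sum_j h_j$ and $h_{j-1} h_j = h_j$. Starting from
$p_{n+1} = 0$, we construct projections $p_j \geq p_{j+1}$, for
$j = n, \ldots, 2$, with $h_{j-1} p_j = p_j$ and
$\tau(p_j) = \tau(h_j)$. To get $p_j - p_{j+1}$, apply the claim with
$c = h_j - p_{j+1}$, $k = h_{j-1} - p_{j+1}$, and $t = 1$. Now
$h' = \frac{1}{n} \sum_{j \geq 2} p_j$ has finite spectrum,
$0 \leq h' \leq h$, and $\tau(h - h') \leq 1/n$. It lies in every corner
containing $h$.
\end{proof}

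\section{Paving in the crossed product}\label{sec_pave}

From now on, $A$ is simple, unital, and tracially regular, and
$(\alpha, \sigma)$ is a twisted action of a discrete group $G$ on $A$.
The reduced crossed product is $B$, with canonical unitaries $u_g$. We
construct projections in $M$ which behave as if they were free from
finitely many given sums of commutators. There are three preliminary
lemmas.

\begin{notation}\label{not_rho}
The twisted action extends to $M$ and preserves $\cT$. Let
$\cB = \bigoplus_g M u_g$ be the algebraic crossed product, $\cB_r$ its
reduced completion, and $E \colon \cB_r \to M$ the faithful conditional
expectation. Elements of $M u_g$ are called \emph{homogeneous}. For such
$x$, put $\|x\|_{2,\tau} = \tau(x x^*)^{1/2}$. The completion of $M u_g$
for this seminorm is a Hilbert space with commuting left and right
actions of $M$. For $x = \sum a_g u_g$, put $|x| = \sum \|a_g\|$ and
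$\|x\|_2 = \sum \|a_g\|_2$. Then
$\|xyz\|_2 \leq |x| \, \|y\|_2 \, |z|$. Define
\[
\cB_0 = \operatorname{span} \{ mx - xm \colon m \in M, \ x \in \cB \},
\qquad
\rho(x) = \inf_{c \in \cB_0} \|x - c\|_2.
\]
The space $\cB_0$ is selfadjoint and contains the homogeneous components
of its elements. The seminorm $\rho$ satisfies
$|\tau(E(x))| \leq \rho(x)$ for $\tau \in \cT$. Conjugation by $u_g$
preserves $\cB_0$ and $\|\cdot\|_2$, so $\rho(xy) = \rho(yx)$ if $x$ is
homogeneous.

A \emph{halving} of a projection $p$ is an element $p_+ - p_-$, where
$p_\pm$ are equivalent orthogonal projections with sum $p$.
\end{notation}

\begin{lemma}\label{lem_halve}
Let $p \in M$ be a projection, let $X \subseteq \cB$ be finite, and let
$\ep > 0$. There is a halving $s$ of $p$ with $\rho(xsz) < \ep$ for all
$x, z \in X$.
\end{lemma}

\begin{proof}
It suffices to make $\rho(sx)$ small for $x$ in a finite set $X$ of
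homogeneous elements. Put $K = \sum_x \|x\|^2$. Fix $\kappa > 0$,
$k \in \mathbb{N}$, and $\eta > 0$.

Given a projection $r$, use (R2) to choose a unital copy of $M_2$ in
$rMr$, generated by anticommuting selfadjoint unitaries $s_r, t_r$ of
$rMr$. Put $x_r^\pm = (rxr \pm t_r x t_r)/2$. Let $d_r$ be the average
of $\sum_x x_r^- (x_r^-)^*$ over the unitary group of this $M_2$. It
lies in the relative commutant of $M_2$ in $rMr$, which is isomorphic to
a corner of $M$. By (R1), this commutant contains a projection $r'$ such
that, with $r'' = r - r'$,
\[
\tau(d_r r') \geq \kappa \tau(r') - \eta,
\qquad
\tau(d_r r'') \leq \kappa \tau(r'') + \eta
\qquad (\tau \in \cT).
\]
Define families of orthogonal projections by $R_0 = \{p\}$ and
$R_{j+1} = \{ r'(r \pm t_r)/2 \colon r \in R_j \}$. Their sums $q_j$
decrease. Fix $\tau$ and put
$\cE_j = \sum_{r \in R_j} \sum_x \|rxr\|_{2,\tau}^2$. The compressions
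of $x$ by the two projections $r'(r \pm t_r)/2$ add up to
$r' x_r^+ r'$. The vectors $r' x_r^+$ and $r' x_r^-$ are orthogonal, and
$\sum_x \|r' x_r^-\|_{2,\tau}^2 = \tau(d_r r')$. Therefore
\[
\cE_{j+1} \leq \cE_j - \kappa \tau(q_{j+1}) + 2^j \eta,
\qquad \text{whence} \qquad
k \kappa \, \tau(q_k) \leq K + 2^k \eta.
\]

Let $s'$ be a halving of $q_k$. Then
$s = s' + \sum_{j < k} \sum_{r \in R_j} s_r r''$ is a halving of $p$.
Modulo $\cB_0$, the element $s_r r'' x$ equals
$s_r r'' (x_r^+ + x_r^-) r''$. Conjugation by $t_r + 1 - r$ changes the
sign of $s_r r'' x_r^+ r''$, so this term is in $\cB_0$. The projections
$r''$ are orthogonal. Hence
\[
\rho(sx) \leq (\kappa + 2^k \eta)^{1/2}
 + \Big( K \, \frac{K + 2^k \eta}{k \kappa} \Big)^{1/2}.
\]
Choose $\kappa$ small, then $k$ large, then $\eta$ small.
\end{proof}

\begin{lemma}\label{lem_frame}
Let $X \subseteq \cB_0$ be a finite set of homogeneous elements and let
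$\ep > 0$. There are finitely many projections $p_i \in M$ and numbers
$\lambda_i > 0$ such that $\sum_i \lambda_i p_i = 1$ and
$\sum_i \lambda_i \|p_i x p_i\|_{2,\tau}^2 < \ep$ for all $x \in X$ and
$\tau \in \cT$.
\end{lemma}

\begin{proof}
For a partition $\cP$, put $x_\cP = \sum_{p \in \cP} pxp$ and
$\cE(\cP) = \sum_x \|x_\cP\|_{2,\tau}^2$. This is a continuous affine
function of $\tau$. By the Hahn--Banach theorem, it suffices to find,
for each fixed $\tau$, a partition with $\cE(\cP) < \ep$. A convex
combination of such functions is then less than $\ep$ on all of $\cT$.

Fix $\tau$ and $\kappa > 0$. Call a partition into $n$ projections
\emph{balanced} if its members are equivalent and
$\rho(px) < \kappa / n$ for all $p \in \cP$ and $x \in X$. The partition
$\{1\}$ is balanced. Choose a balanced $\cP$ for which $\cE(\cP)$ is
within $\kappa^2$ of the infimum over balanced partitions. Set
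$N = \bigoplus_{p \in \cP} pMp$.

Let $t \in N$ be a selfadjoint unitary. Apply Lemma~\ref{lem_halve} to
the projections $p(1 \pm t)/2$, and let $s_\pm$ be the sum over $p$ of
the resulting halvings. Put $s = s_+ + s_-$ and $s' = s_+ - s_-$, so
that $ss' = t$. If the tolerance was small enough, the partition
$\{ p(1 \pm s)/2 \}$ is balanced, by (R3). Passing to it decreases $\cE$
by $\frac{1}{4} \sum_x \|[s, x_\cP]\|_{2,\tau}^2$. So
$\|[s, x_\cP]\|_{2,\tau} \leq 2 \kappa$. The same holds for $s'$, and
thus $\|[t, x_\cP]\|_{2,\tau} \leq 4 \kappa$. By (R1), selfadjoint
contractions in $N$ are $\|\cdot\|_2$-limits of convex combinations of
such $t$. Hence $\|u x_\cP u^* - x_\cP\|_{2,\tau} \leq 8 \kappa$ for all
unitaries $u \in N$.

Let $\xi$ be the vector of least norm in the closed convex hull of these
conjugates. It is the orthogonal projection of $x$ onto the vectors
commuting with $N$, and $\|\xi - x_\cP\| \leq 8 \kappa$. Choose matrix
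units $(v_{qp})$ with diagonal $\cP$. The vector
$\zeta_p = \sum_q v_{qp} \xi v_{pq}$ commutes with $M$, so is orthogonal
to $\cB_0 \cap M u_g$, where $x \in M u_g$. Also $p \zeta_p = p \xi$ and
$\|\zeta_p\| = \sqrt{n} \, \|p \xi\|$. Therefore
\[
\|\xi\|^2 = \sum_p \langle px, \zeta_p \rangle
 \leq \frac{\kappa}{\sqrt{n}} \sum_p \|p \xi\| \leq \kappa \|\xi\|.
\]
So $\|x_\cP\|_{2,\tau} \leq 9 \kappa$ for all $x \in X$.
\end{proof}

\begin{lemma}\label{lem_h}
Let $X \subseteq \cB$ be finite and let $\ep > 0$. There is a
selfadjoint $h \in M$ such that $\tau(e^{\pm h}) \leq 3$ for all
$\tau \in \cT$, and for all $x, y, z \in X$,
\[
\rho(xhz) < \ep, \qquad \rho(x (h^2 - 1) z) < \ep, \qquad
\rho(xhyhz) \leq |x| \, |z| \, \rho(y) + \ep.
\]
\end{lemma}

\begin{proof}
Write each $y \in X$ as $c + y'$, with $c \in \cB_0$ and $\|y'\|_2$
close to $\rho(y)$. Apply Lemma~\ref{lem_frame}, with a small tolerance,
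to the homogeneous components of the elements $c$. Choose
$R \in \mathbb{N}$ with $R^{1/2} \geq \sum_i \lambda_i^{1/2}$. We will
take
\[
h = k_1 + \cdots + k_R, \qquad
k_r = \sum_i (\lambda_i / R)^{1/2} s_{r,i},
\]
where the halvings $s_{r,i}$ of $p_i$ are chosen by
Lemma~\ref{lem_halve} one at a time, in lexicographic order. Any
prescribed finite collection of products, in each of which the latest
halving occurs exactly once, can then be made as small as we like for
$\rho$.

Since $\sum_{r,i} (\lambda_i / R) s_{r,i}^2 = 1$, this gives the first
two estimates. For the third, it remains to consider the diagonal terms.
For homogeneous $w$, the Cauchy--Schwarz inequality and
$\sum_i \lambda_i p_i = 1$ give
\[
\Big\| \sum_{r,i} \frac{\lambda_i}{R} s_{r,i} w s_{r,i} \Big\|_{2,\tau}^2
 \leq \sum_i \lambda_i \|p_i w p_i\|_{2,\tau}^2 \leq \|w\|_{2,\tau}^2.
\]
Use the first inequality for the components of $c$, and both for those
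of $y'$.

Finally, put $h_r = k_1 + \cdots + k_r$. We have $\|k_r\| \leq 1$, so
the Golden--Thompson inequality \cite{Ru} gives
\[
\tau(e^{\pm h_r}) \leq \tau(e^{\pm h_{r-1}} e^{\pm k_r})
 \leq \tau \big( e^{\pm h_{r-1}} (1 \pm k_r + k_r^2) \big).
\]
We also arrange that $\rho(e^{\pm h_{r-1}} k_r)$ and
$\rho(e^{\pm h_{r-1}} (k_r^2 - 1/R))$ are small. Then
$\tau(e^{\pm h})$ exceeds $(1 + 1/R)^R$ by as little as we like.
\end{proof}

For $0 < \theta \leq t < 1$, put
\[
\gamma(t, \theta)
 = \big( \sqrt{t (1 - \theta)} - \sqrt{\theta (1 - t)} \big)^2.
\]
If $p$ and $f$ are free projections with traces $t$ and $\theta$, for a
faithful trace, then $fpf \geq \gamma(t, \theta) f$
\cite[Example~3.6.7]{VDN}.

\begin{theorem}\label{thm_pave}
Let $n \geq 2$. Let $Z$ be a finite set of positive contractions in
$\cB_r$. Suppose that for each $b \in Z$ there is $t_b \in (0,1)$ such
that $b - t_b$ is in the norm closure of $\cB_0$. Then there is a
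partition $e_1, \ldots, e_n$ in $M$, with $\tau(e_i) = 1/n$ for all
$\tau \in \cT$, with the following property. If $b \in Z$ and $e$ is a
sum of $n \theta$ of the $e_i$, with $0 < \theta \leq t_b$, then
\[
ebe \geq \gamma(t_b, \theta) \, e.
\]
\end{theorem}

\begin{proof}
Let $Y \subseteq \cB_0$ be finite, and let $v \in M$ be a unitary with
$v^n = 1$. By a \emph{word} we mean a nonempty product whose letters
come alternately from $Y$ and from $\{ v, \ldots, v^{n-1} \}$.

We first claim that, for any $\ell$, we can choose $v$ so that $\rho(W)$
is as small as we like for all words $W$ of length at most $\ell$. Start
with $v = \diag(1, \zeta, \ldots, \zeta^{n-1})$ in a unital copy of
$M_n$, where $\zeta = e^{2 \pi i / n}$. For this $v$ and all its unitary
conjugates, words of length one are in $\cB_0$.

Fix $0 < t < 1/\ell$. Apply Lemma~\ref{lem_h}, with $\ep = t^2$, to the
set consisting of $1$ and all words of length at most $\ell$. Replace
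$v$ by $e^{ith} v e^{-ith}$. Let $W$ be such a word, of length at least
two and with $k$ letters which are powers of $v$. The new word $W'$ is
obtained by inserting $e^{\pm ith}$ in $2k$ places. Taylor's formula
gives
\[
W' = W + it \sum_a \pm W_a - \frac{t^2}{2} \sum_a W_{aa}
 - t^2 \sum_{a < b} \pm W_{ab} + R,
\]
where the subscripts list the places in which $h$ is inserted. Below,
$C$ denotes constants depending only on $Y$ and $\ell$. We have
$\sup_\tau \tau(h^6) \leq 3 \cdot 6!$, and $\cT$ is $G$-invariant. So
H\"older's inequality, applied to the homogeneous terms of the third
derivative, gives $\|R\|_2 \leq C t^3$. Also $\rho(W_a) < t^2$ and
$\rho(W_{aa} - W) < t^2$.

Between two distinct places there is a word. It is shorter than $W$,
with one possible exception. The exception is $W_{ab} = hWh$, which
occurs only if $k \geq 2$, and then $\rho(hWh) \leq \rho(W) + t^2$. In
all cases,
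\[
\rho(W') \leq (1 - t^2) \rho(W)
 + C t^2 \max \{ \rho(V) \colon V \text{ is shorter than } W \} + C t^3.
\]
Now repeat this step indefinitely with the same $t$. By induction on the
length, $\limsup \rho(W) \leq C t$ for every word of length at most
$\ell$. This proves the claim.

Approximate each $b - t_b$ in norm by a sequence in $\cB_0$. For fixed
letters from $\cB_0$, the element $E(W)$ is a polynomial in finitely
many translates of $v$ and fixed elements of $M$. The claim and
Kirchberg's $\ep$-test \cite[Lemma~3.1]{KR} therefore give a unitary
$v \in M$ with $v^n = 1$ such that
\begin{equation}\label{eq_words}
\tau(E(W)) = 0 \qquad (\tau \in \cT)
\end{equation}
for all words in these countably many letters. By continuity,
\eqref{eq_words} holds for the letters $b - t_b$. Let
$e_1, \ldots, e_n$ be the spectral projections of $v$. They have trace
$1/n$.

Fix $b \in Z$. Give $\mathbb{C}^2 = C^*(1, p)$ the state with
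$p \mapsto t_b$, and $\mathbb{C}^n$ the uniform state. Let $\nu$ be the
free product trace on the full unital free product. Consider the unital
completely positive maps $\varphi_1$ sending $p$ to $b$, and $\varphi_2$
sending the minimal projections of $\mathbb{C}^n$ to the $e_i$. By
Boca's theorem \cite{Bo}, there is a unital completely positive map
$\Phi$ on the full free product with
$\Phi(x_1 \cdots x_m) = \varphi_{i_1}(x_1) \cdots \varphi_{i_m}(x_m)$
for alternating products of centered elements. By \eqref{eq_words},
$\tau \circ E \circ \Phi = \nu$ for all $\tau \in \cT$.

The states $\tau \circ E$ form a faithful family. So the Schwarz
inequality gives $\Phi(x) = 0$ whenever $\nu(x^* x) = 0$, and $\Phi$
factors through the reduced free product. As $\varphi_2$ is a
homomorphism, $\mathbb{C}^n$ is in the multiplicative domain of $\Phi$.
Apply $\Phi$ to the inequality $fpf \geq \gamma(t_b, \theta) f$.
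\end{proof}

Since $\gamma(\frac12, \theta) = \frac12 - \sqrt{\theta (1 - \theta)}$,
we can apply the theorem to $\frac12 (1 \pm y / \|y\|)$ for selfadjoint
$y \in \cB_0$. Taking real and imaginary parts, for any finite set
$Y \subseteq \cB_0$ we get a partition such that
\begin{equation}\label{eq_pave}
\|eye\| \leq 4 \sqrt{\theta} \, \|y\|
\qquad (y \in Y, \ \theta \leq \tfrac12).
\end{equation}

\section{Amenable group actions}\label{sec_am}

Let $\cC = C^*(A_\omega, B) \subseteq B_\omega$. The closed span $\cI$
of the spaces $J u_g$ is an ideal in $\cC$, and an approximate identity
for $J$ is one for $\cI$. Put $\cD = \cC / \cI$. There is a canonical
homomorphism $\cB \to \cD$ with dense range. Let $B_0$ be the closed
span of the commutators $[a, x]$ with $a \in A$ and $x \in B$. The
canonical map $B \to \cB_r$ takes $B_0$ into the closure of $\cB_0$.

We prove the following estimate here for amenable groups, and in the
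next section for all others.

\begin{proposition}\label{prop_key}
Let $0 < \beta < 1$ and put $\delta = \beta / 20$. Let $a, b \in B$ be
positive contractions and let $0 \leq a' \leq \delta$ in $B$. Suppose
that $b - \beta$ and $a + a' - \delta$ are in $B_0$. Then there is
$\lambda \in [0,1)$ such that $(a - \lambda)_+ \precsim b$ in $\cD$.
\end{proposition}

\begin{proof}[Proof for amenable $G$]
The full and reduced twisted crossed products agree \cite{PR}, so $\cD$
is a quotient of $\cB_r$. We work in $\cB_r$. Choose $n$ such that
$\theta = 1/n$ satisfies $4 \delta < \theta < \beta$. Put
$t = 1 / (1 + \delta)$. Apply Theorem~\ref{thm_pave} to $b$ and
$b' = 1 - t (a + a')$, with $t_b = \beta$ and $t_{b'} = t$. Set
$e = e_1$. Since $\gamma(\beta, \theta) > 0$, we have $e \precsim b$.

Next, $1 - \theta \leq t$ and
\[
\gamma(t, 1 - \theta)
 = t \big( \sqrt{\theta} - \sqrt{\delta (1 - \theta)} \big)^2 > t \delta.
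\]
The estimate for $(1 - e) b' (1 - e)$ therefore gives
\[
\|(1 - e) a (1 - e)\| \leq \lambda
 := t^{-1} \big( 1 - \gamma(t, 1 - \theta) \big) < 1.
\]
So $a^{1/2} (1 - e) a^{1/2} \leq \lambda$, that is,
$a \leq \lambda + a^{1/2} e a^{1/2}$. Hence
$(a - \lambda)_+ \precsim e \precsim b$.
\end{proof}

\section{Nonamenable group actions}\label{sec_nonam}

If $G$ is not exact, there is no reason for $\cD$ to be a quotient of
$\cB_r$. We can then use Theorem~\ref{thm_pave} only for homogeneous
elements, whose norms do not increase under any representation of $\cB$.
Nonamenability makes up for this. Throughout this section $G$ is not
amenable.

In the regular representation of $B$, the algebra $\ell^\infty(G)$
commutes with $A$, and $u_g 1_S u_g^* = 1_{gS}$. Let $\widetilde{\cC}$
be generated by $\cC$ and $\ell^\infty(G)$ inside the ultrapower of
$C^*(B, \ell^\infty(G))$. Let $\widetilde{\cD}$ be its quotient by the
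ideal generated by $J$. An approximate identity for $J$ is one for this
ideal, so the ideal meets $\cC$ in $\cI$. Thus
$\cD \subseteq \widetilde{\cD}$, and the images of $M$ and
$\ell^\infty(G)$ commute.

\begin{lemma}\label{lem_sets}
For $n \in \mathbb{N}$ and $\kappa > 0$, there are disjoint sets
$S_1, \ldots, S_n \subseteq G$, a number $m$, and elements
$g_{ij} \in G$ for $i \leq n$ and $j \leq m$, such that for all $i$ and
all $x \in G$ at most $\kappa m$ indices $j$ satisfy
$g_{ij} x \notin S_i$.
\end{lemma}

\begin{proof}
The Furstenberg boundary $\Omega$ is minimal and strongly proximal, and
it is infinite since $G$ is not amenable \cite{Gl}. Choose continuous
functions $f_1, \ldots, f_n \colon \Omega \to [0,1]$ of norm one with
disjoint supports. The orbit closure of every probability measure $\mu$
on $\Omega$ contains all point masses. So
$\int f_i(gz) \, d\mu(z) > 1 - \kappa$ for some $g$. By the Hahn--Banach
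theorem, there are $g_{ij}$ with
$\frac{1}{m} \sum_j f_i(g_{ij} z) > 1 - \kappa$ for all $z$. Fix
$z_0 \in \Omega$ and put $S_i = \{ x \colon f_i(x z_0) > 0 \}$.
\end{proof}

\begin{lemma}\label{lem_P}
Let $Y \subseteq B_0$ be finite and let $\ep > 0$. There are a
projection $P \in \widetilde{\cD}$ and a unitary $c \in \cD$ such that
$\|PyP\| < \ep$ for all $y \in Y$ and $\|(1 - P) c (1 - P)\| < \ep$.
\end{lemma}

\begin{proof}
By approximation and linearity, we may assume that $Y$ consists of
homogeneous elements of $\cB_0$. By \eqref{eq_pave}, for large $n$ there
is a partition $e_1, \ldots, e_n$, of constant trace $1/n$, with
$\|e_i y e_k\| < \ep$ for all $i, k$ and all $y \in Y$. Choose
$0 < \kappa < \frac12$ with $2 \sqrt{\kappa} < \ep$, and apply
Lemma~\ref{lem_sets}. Put $P = \sum_i e_i 1_{S_i}$. For
$y \in Y \cap M u_g$,
\[
PyP u_g^* = \sum_{i,k} 1_{S_i \cap g S_k} \, e_i y e_k u_g^*.
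\]
The sets $S_i \cap g S_k$ are disjoint and $e_i y e_k u_g^* \in M$. So
$\|PyP\| < \ep$.

Split $e_i$ into equivalent projections $e_{i1}, \ldots, e_{im}$. Each
has constant trace $1/(nm)$, and so do its translates. By (R3), there
are $w_{ij} \in M u_{g_{ij}}$ with
$w_{ij}^* w_{ij} = w_{ij} w_{ij}^* = e_{ij}$. Then $w = \sum w_{ij}$ is
unitary, and
\[
w^* (1 - P) w = \sum_{i,j} e_{ij} 1_{T_{ij}},
\qquad T_{ij} = g_{ij}^{-1} (G \setminus S_i).
\]
Each point of $G$ lies in at most $\kappa nm$ of the sets $T_{ij}$. So
this projection has the form $\sum_I f_I 1_{R_I}$, where the sets $R_I$
are disjoint, and each $f_I$ is a nonempty sum of at most $\kappa nm$ of
the $e_{ij}$.

The $e_{ij}$ are equivalent, so $f_I$ differs from its constant trace by
an element of $\cB_0$. Apply Theorem~\ref{thm_pave}, with $2$ in place
of $n$, to the elements $1 - f_I$. We get a partition $q_1, q_2$ with
\[
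\|f_I q_k f_I\| = \|q_k f_I q_k\| \leq \tfrac12 + \sqrt{\kappa}
\qquad (k = 1, 2).
\]
Hence $\|f_I (q_1 - q_2) f_I\| \leq 2 \sqrt{\kappa}$. Since $q_1 - q_2$
commutes with $\ell^\infty(G)$, the unitary $c = w (q_1 - q_2) w^*$ has
the required property.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_key} for nonamenable $G$]
Let $0 < \ep < \beta$, and apply Lemma~\ref{lem_P} to $b - \beta$ and
$a + a' - \delta$. Then $PaP \leq \delta + \ep$ and
$PbP \geq (\beta - \ep) P$. Put $r = \sqrt{\delta + \ep} + \ep$.

Let $\xi$ be a unit vector in a faithful unital representation of
$\widetilde{\cD}$, and put $\zeta = a^{1/2} \xi$. Then
$\|P \zeta\| \leq \sqrt{\delta + \ep}$, so
$\|(1 - P) c \zeta\| \leq r$. Therefore
\[
\|b^{1/2} c \zeta\| \geq \sqrt{\beta - \ep} \, \|P c \zeta\| - r
 \geq \sqrt{\beta - \ep} \, \|\zeta\| - 2r.
\]
It follows that
\[
a \leq \frac{8 r^2}{\beta - \ep}
 + \frac{2}{\beta - \ep} \, a^{1/2} c^* b c \, a^{1/2}.
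\]
This is an inequality in $\cD$. As $\ep \to 0$, the first term on the
right tends to $2/5$.
\end{proof}

\section{The comparison criterion}\label{sec_crit}

We now assume that $B$ is simple, and prove Theorem~\ref{thmA}. First we
put Proposition~\ref{prop_key} in terms of traces. The following form of
Dixmier averaging is well known.

\begin{lemma}\label{lem_avg}
Let $D$ be simple and unital, and let $h \in D$ be selfadjoint. Suppose
that $t > \min \operatorname{sp}(h)$ and that $t > \tau(h)$ for all
$\tau \in T(D)$. Then some finite average of unitary conjugates of $h$
is at most $t$.
\end{lemma}

\begin{proof}
Otherwise there is a state $\varphi$ with $\varphi(u h u^*) \geq t$ for
all unitaries $u \in D$, hence for all unitaries $u \in D^{**}$. On the
finite summand of $D^{**}$, averages of $h$ approximate its center
valued trace, which is at most $\max_\tau \tau(h) < t$.

On the properly infinite summand, choose $t'$ with
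$\min \operatorname{sp}(h) < t' < t$, and let $q$ be the spectral
projection of $h$ for $(-\infty, t')$. By simplicity, $1$ is
subequivalent to a finite multiple of $q$. So $q$ is properly infinite
and equivalent to $1$. Then $1 - q$ has infinitely many orthogonal
unitary conjugates, so $h$ has averages below $(t + t')/2$. Combining
the two summands gives a contradiction.
\end{proof}

\begin{proposition}\label{prop_mod}
Let $0 < \beta < 1$ and let $a, b \in M_\infty(B)_+$, with $b \neq 0$.
Suppose that $d_\tau(a) < \beta / 20$ and $d_\tau(b) > \beta$ for all
$\tau \in T(B)$. Then $a \precsim b$ in $M_\infty(\cD)$.
\end{proposition}

\begin{proof}
Put $\delta = \beta / 20$. Choose $k$ such that $a, b \in M_k(B)$ and
$a$ is not invertible. Let $\ep > 0$ and put $a_1 = \min(a / \ep, 1)$.
By compactness of $T(B)$, for small $\ep' > 0$ the element
$b_1 = \min(b / \ep', 1)$ has norm one and satisfies $\tau(b_1) > \beta$
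for all $\tau$. Lemma~\ref{lem_avg} gives unitaries
$w_i, z_i \in M_k(B)$ with
\[
\bar{a} = \frac{1}{N} \sum_{i=1}^N w_i^* a_1 w_i \leq \frac{\delta}{k},
\qquad
\bar{b} = \frac{1}{N} \sum_{i=1}^N z_i^* b_1 z_i \geq \frac{\beta}{k}.
\]
Put $L = kN$, and consider the rows $W = N^{-1/2} (w_i)_i$ and
$Z = (\beta / L)^{1/2} (z_i \bar{b}^{-1/2})_i$. Then $W W^* = 1$ and
$Z Z^* \leq 1$. So $\widehat{a} = W^* a_1 W$ and
$\widehat{b} = Z^* b_1 Z$ are positive contractions in $M_L(B)$.

Modulo commutators with $M_N \otimes 1$, an $N \times N$ matrix equals
$1_N$ tensored with the mean of its diagonal entries. This mean is
$\beta / L$ for $\widehat{b}$, and it is $\bar{a} / N \leq \delta / L$
for $\widehat{a}$. Apply Proposition~\ref{prop_key} to $M_L(A)$, with
$\beta / L$ in place of $\beta$ and with
$a' = \delta / L - 1_N \otimes \bar{a} / N$. For some $\lambda < 1$, we
get
\[
(a - \ep)_+ \precsim (a_1 - \lambda)_+ \sim (\widehat{a} - \lambda)_+
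 \precsim \widehat{b} \precsim b. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem_lift}
\begin{enumerate}
\item\label{L1}
Let $a, b \in M_k(B)_+$ be as in Proposition~\ref{prop_mod}, and let
$\ep, \eta > 0$. There is $h \in A_+$ with
$\sup_{\tau \in T(A)} d_\tau(h) < \eta$ and
$(a - \ep)_+ \precsim b \oplus (1_k \otimes h)$ over $B$.
\item\label{L2}
For every nonzero $b \in M_\infty(B)_+$ there is a nonzero
$b_0 \in A_+$ with $b_0 \precsim b$ over $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{L1}, choose $x \in M_k(\cC)$ and a selfadjoint
$j \in M_k(\cI)$ with $\|a - x^* b x - j\| < \ep / 2$. Choose a positive
contraction $f \in J$ with $\|j - fjf\| < \ep / 2$, where $f$ acts
diagonally. We may take $f = (f_0 - \kappa)_+$ with $f_0 \in J_+$ and
$\kappa > 0$. Then $f$ is represented by a sequence $(f_i)$ with
$\sup_\tau d_\tau(f_i) \to 0$ along $\omega$. For $\omega$-almost all
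$i$,
\[
a \leq \ep + x_i^* b x_i + \|j_i\| \, 1_k \otimes f_i^2.
\]
Take $h = f_i$.

For \eqref{L2}, choose $\beta \in (0,1)$ with $d_\tau(b) > \beta$ on
$T(B)$. Choose $a \in A_+$ with $\|a\| = 1$ and $d_\tau(a) < \beta / 20$
on $T(A)$. By Proposition~\ref{prop_mod}, there are a column $x$ over
$\cC$ and $j \in \cI$ with $\|a - x^* b x - j\| < \frac14$. Choose a
positive contraction $f \in J$ with
$\|(1 - f) j (1 - f)\| < \frac14$. Since $A \to M$ is isometric,
$\|(1 - f) a (1 - f)\| = 1$. So for some $i$, the element
$a_i = (1 - f_i) a (1 - f_i)$ has norm greater than $\frac12$, and is
within $\frac12$ of an element $y^* b y$. Take
$b_0 = (a_i - \frac12)_+$.
\end{proof}

We will use the following property of the Cuntz semigroup of any
C*-algebra \cite[Chapter~4]{APT}.
\begin{enumerate}
\item[(O5)] If $x + y \leq z$, $x' \ll x$, and $y' \ll y$, then there is
$w$ with $x' + w \leq z \leq x + w$ and $y' \leq w$.
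\end{enumerate}
For $x = [a]$ we write $\widehat{x}(\tau) = d_\tau(a)$. Inequalities
between functions on the tracial state space are meant pointwise. The
next lemma upgrades a uniform version of the local weak comparison of
\cite{KR}.

\begin{lemma}\label{lem_fill}
Let $D$ be simple, unital, and infinite dimensional, with
$T(D) \neq \varnothing$. Suppose that for each $\beta > 0$ there is
$\delta(\beta) > 0$ such that $x \leq z$ whenever $x, z \in \Cu(D)$
satisfy $\widehat{x} < \delta(\beta)$ and $\widehat{z} > \beta$. Then
$D$ has strict comparison by traces.
\end{lemma}

\begin{proof}
Let $f$ be a strictly positive continuous affine function on $T(D)$, and
let $\eta > 0$. We claim that, given finitely many $z \in \Cu(D)$ with
$f < \widehat{z}$, there are $p' \ll p$ such that $p \leq z$ for each
$z$, and
\begin{equation}\label{eq_fill}
f - \eta < \widehat{p'} \leq \widehat{p} \leq f.
\end{equation}
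Choose $\beta > 0$ with $f + \beta < \widehat{z}$ for each $z$, and $n$
with $f / n < \delta(\beta)$. The function $f / n$ has the form
$\tau \mapsto \tau(g)$ with $g \in D_+$ (see
\cite[proof of Theorem~2.3]{Th}). So Lemma~\ref{lem_rank} gives $q$ such
that $p = nq$ and some $p' \ll p$ satisfy \eqref{eq_fill}.

Let $q' \ll q$ and put $z_0 = z$. Suppose that $j < n$ and
$j q' + z_j \leq z \leq j q + z_j$. Then $\widehat{z_j} > \beta$, so
$q \leq z_j$. By (O5), there is $z_{j+1}$ with
$q' + z_{j+1} \leq z_j \leq q + z_{j+1}$. By induction, $n q' \leq z$.
Taking the supremum over $q'$ proves the claim.

Now let $a, b \in M_k(D)_+$ satisfy $d_\tau(a) < d_\tau(b)$ for all
$\tau$. Let $\ep > 0$ and let $x' \ll x = [(a - \ep)_+]$. We must show
that $x' \leq [b]$. Put $g = \min(a / \ep, 1)$ and $f(\tau) = \tau(g)$.
Choose $\beta \in (0,1)$ with $f + 2 \beta < \widehat{[b]}$, and
$\eta > 0$ with $3 \eta < \min(\beta, \delta(\beta))$.

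The class $y = [1_{k+1} - g]$ satisfies $x + y \leq [1_{k+1}]$ and
$\widehat{y} \geq k + 1 - f$. Apply the claim to $y$ and the function
$k + 1 - f - \beta$, getting $p' \ll p \leq y$. By (O5), there is
$c \geq x'$ with $p' + c \leq [1_{k+1}] \leq p + c$. Thus
\[
f + \beta \leq \widehat{c} < f + \beta + \eta.
\]
Apply the claim to $c$ and $[b]$, with the function $f + \beta - \eta$,
getting $r' \ll r$. By (O5), there is $s$ with
$r' + s \leq c \leq r + s$. Then $\widehat{s} < 3 \eta$. For any
$r'' \ll r$, there is $w$ with $r'' + w \leq [b] \leq r + w$. We have
$\widehat{w} > \beta$, so $s \leq w$ and $r'' + s \leq [b]$. Taking the
supremum over $r''$ gives $x' \leq c \leq r + s \leq [b]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Clearly \eqref{A1} implies \eqref{A2}. If \eqref{A2} holds, then
\eqref{A3} holds with $\delta = \inf_{\tau \in T(A)} d_\tau(b)$, which
is strictly positive.

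Assume \eqref{A3}. Let $0 < \beta < 1$ and let $a, b \in M_\infty(B)_+$
satisfy $b \neq 0$, $d_\tau(a) < \beta / 40$, and $d_\tau(b) > \beta$
for all $\tau \in T(B)$. We show that $a \precsim b$.

By Lemma~\ref{lem_lift}\eqref{L2}, there are orthogonal nonzero
$c, c' \in A_+$ with $c + c' \precsim b$ over $B$ and
$d_\tau(c) < \beta / 2$ on $T(A)$. Let $c_0$ be a nonzero cutdown
$(c - \kappa)_+$ with $\kappa > 0$. By (O5), there is a nonzero
$w \in \Cu(B)$ with $[c_0] + w \leq [b] \leq [c] + w$. Then
$\widehat{w} > \beta / 2$. By compactness of $T(B)$, there is a nonzero
$b' \in M_\infty(B)_+$ with $[b'] \leq w$ and $d_\tau(b') > \beta / 2$
for all $\tau$.

Choose $k$ with $a, b' \in M_k(B)$, and choose orthogonal nonzero
positive elements $c_1, \ldots, c_k \in \overline{c_0 A c_0}$. Let
$\eta$ be the least of the numbers which \eqref{A3} provides for them.
For any $\ep > 0$, Lemma~\ref{lem_lift}\eqref{L1} gives $h$ with
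\[
(a - \ep)_+ \precsim b' \oplus (1_k \otimes h)
 \precsim b' \oplus c_1 \oplus \cdots \oplus c_k
 \precsim b' \oplus c_0 \precsim b.
\]
So $a \precsim b$.

If $T(B) = \varnothing$, this is \eqref{A1}. Otherwise, taking suprema
and using compactness of $T(B)$, we obtain the hypothesis of
Lemma~\ref{lem_fill}, which gives \eqref{A1}.

Strict comparison by traces implies pureness by \cite[Corollary~B]{Th}.
If $T(B) = \varnothing$, then $B$ is purely infinite. Otherwise $B$ is
stably finite, and has stable rank one by \cite{Li}. If $B$ is separable
and nuclear, then \eqref{A1} implies $\cZ$-stability by
\cite{EHSSTW, OA2}. The converse is in \cite{Ro04}, since quasitraces on
exact C*-algebras are traces \cite{Ha}.
\end{proof}

\section{Integer actions}\label{sec_int}

We prove Theorem~\ref{thmC}, and give an example in which $A$ fails
strict comparison. We need only the following part of the weak tracial
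Rokhlin property of \cite{AGJP}, for an automorphism $\alpha$ of a
unital algebra $A$. For every finite set $F \subseteq A$, every
$\ep > 0$, every $n \in \mathbb{N}$, and every nonzero $x \in A_+$,
there are orthogonal positive contractions $e_0, \ldots, e_n \in A$ such
that:
\begin{enumerate}
\item $\|\alpha(e_j) - e_{j+1}\| < \ep$ for $j < n$.
\item $\|[e_j, y]\| \leq \ep$ for $y \in F$ and all $j$.
\item $\big( 1 - \sum_j e_j - \ep \big)_+ \precsim x$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Write $\alpha = \alpha_g$ and $u = u_g$. We verify condition \eqref{A3}
of Theorem~\ref{thmA}. Given $b$, choose orthogonal nonzero positive
$b_1, b_2 \in \overline{bAb}$. Put
$\delta = \frac12 \inf_{\tau \in T(A)} d_\tau(b_1)$. Let $a \in A_+$ be
a contraction with $d_\tau(a) < \delta$ for all $\tau$, and let
$\ep > 0$. For $n \in \mathbb{N}$ and $y \in A$, put
\[
\pi(y) = \diag(y, \alpha^{-1}(y), \ldots, \alpha^{-n}(y)).
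\]

There is $n$ with $\pi((a - \ep)_+) \precsim \pi(b_1)$ over $A$. If
$\rc(A) < \infty$, take $(n + 1) \delta > \rc(A) + 1$. If $\alpha$ is
approximately inner, then $[\pi(y)] = (n + 1)[y]$ for $y \geq 0$. By
exactness, every normalized dimension function is strictly smaller on
$(a - \ep)_+$ than on $b_1$. So the inequality holds for some $n$
(see \cite[Section~3]{Ro04}). In either case, choose
$x \in M_{n+1}(A)$ with $\|x^* \pi(b_1) x - \pi(a)\| < 2 \ep$.

Apply the Rokhlin property with $b_2$ as the nonzero positive element
and with tolerances tending to zero. We get orthogonal positive
contractions $e_0, \ldots, e_n \in A_\omega$ with
$\alpha(e_j) = e_{j+1}$ for $j < n$, which commute with the
$\alpha$-orbits of $a$, $b_1$, and the entries of $x$. Put
$e = \sum_j e_j$. Consider the rows $U = (1, u, \ldots, u^n)$ and
$V = U e_0^{1/2}$. Then $\|V\| \leq 1$, and
\[
V^* b_1 V = e_0 \pi(b_1), \qquad V \pi(a) V^* = ea.
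\]
So $w = V x U^* \in B_\omega$ satisfies
$w^* b_1 w = V x^* \pi(b_1) x V^*$, which is within $2 \ep$ of $ea$.
Passing to a suitable term of the representing sequences, we get
\[
\big\| a - w_i^* b_1 w_i - a^{1/2} (1 - e_{(i)} - \ep)_+ a^{1/2} \big\|
 < 4 \ep,
\qquad (1 - e_{(i)} - \ep)_+ \precsim b_2.
\]
Hence $(a - 4 \ep)_+ \precsim b_1 \oplus b_2 \precsim b$ over $B$.
\end{proof}

\begin{example}\label{ex_vill}
We adapt Villadsen's construction \cite{Vi}. A related example with a
Rokhlin action of $\mathbb{Z} / 2 \mathbb{Z}$ is in \cite{AGP}. Put
$m_n = (n + 1)!$, $r_0 = 1$, $r_{n+1} = (1 + m_n) r_n$, $d_0 = 2$, and
$d_{n+1} = 2 m_n r_n$. Let $X_n = \prod_{i=0}^n \mathbb{CP}^{d_i}$, and
let $L_i$ be the pullback of the tautological line bundle on factor $i$.
Choose points $x_n \in X_n$ such that, for each $k$, the images of the
$x_n$ with $n \geq k$ are dense in $X_k$. Let $E_0$ be the trivial line
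bundle, and put
\[
E_{n+1} = E_n \oplus
 \big( \mathbb{C}^{m_n} \otimes E_n(x_n) \otimes L_{n+1} \big).
\]
Then $E_n$ has rank $r_n$. Let $A$ be the direct limit of the algebras
$A_n = C(\mathbb{Z} / m_n \mathbb{Z}, \operatorname{End}(E_n))$ under
the maps
\[
\varphi_n(f)(z) = f(z) \oplus
 \bigoplus_{j \in \mathbb{Z} / m_n \mathbb{Z}}
 f(j)(x_n) \otimes 1_{L_{n+1}}.
\]
It is simple. The second summand has relative size
$m_n / (1 + m_n) \to 1$, and always induces the same tracial state on
$A_n$. So $A$ has a unique tracial state $\tau$, and is tracially
regular. Since $\dim X_n = 4 r_n$, we have $\rc(A) \leq 2$ by
\cite{To09, BRTTW}.

Let $p \in M_\infty(A_0)$ correspond to $L_0 \oplus L_0$. Its image at
stage $n$ corresponds to $\bigoplus_{i \leq n} d_i L_i$. This bundle has
nonzero Euler class, so does not contain $E_0$. Thus $\tau(p) = 2$ but
$1 \not\precsim p$, and $A$ does not have strict comparison.

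Let $S_n$ be the cyclic shift on $\mathbb{C}^{m_n}$. Put $v_0 = 1$ and
$v_{n+1} = v_n \oplus (S_n \otimes v_n(x_n) \otimes 1)$. The
automorphisms $\alpha_n(f)(z) = v_n f(z - 1) v_n^*$ are compatible with
the maps $\varphi_n$, and define an automorphism $\alpha$ of $A$. The
minimal central projections of $A_n$ are permuted cyclically. So
$\alpha$ has approximately central towers of projections of every
height, with sum $1$. In particular, it has the weak tracial Rokhlin
property, and its nonzero powers are outer \cite{AGJP}. By
Theorem~\ref{thmC}, $C^*(\mathbb{Z}, A, \alpha)$ is $\cZ$-stable,
although $A$ is not. Moreover, the reduced crossed product has strict
comparison for every pointwise outer action on $A$ of a group containing
$\alpha$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AGJP} M.~Amini, N.~Golestani, S.~Jamali, and N.~C.~Phillips,
\emph{Group actions on simple tracially $\cZ$-absorbing C*-algebras},
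arXiv preprint, 2022.

\bibitem{APT} R.~Antoine, F.~Perera, and H.~Thiel, \emph{Tensor products
and regularity properties of Cuntz semigroups}, Mem. Amer. Math. Soc.
251 (2018).

\bibitem{ABMPS} D.~Archey, J.~Buck, J.~Mohammadkarimi, N.~C.~Phillips,
and A.~Seth, \emph{Pureness of certain crossed product C*-algebras},
arXiv:2604.10080.

\bibitem{AGP} M.~A.~Asadi-Vasfi, N.~Golestani, and N.~C.~Phillips,
\emph{The Cuntz semigroup and the radius of comparison of the crossed
product by a finite group}, Ergodic Theory Dynam. Systems 41 (2021).

\bibitem{Be} J.~Bell, \emph{Virtual C*-selflessness}, arXiv:2612.03516.

\bibitem{BRTTW} B.~Blackadar, L.~Robert, A.~Tikuisis, A.~Toms, and
W.~Winter, \emph{An algebraic approach to the radius of comparison},
Trans. Amer. Math. Soc. 364 (2012).

\bibitem{Bo} F.~Boca, \emph{Free products of completely positive maps
and spectral sets}, J. Funct. Anal. 97 (1991).

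\bibitem{CS} J.~Cameron and R.~R.~Smith, \emph{A Galois correspondence
for reduced crossed products of simple C*-algebras by discrete groups},
Canad. J. Math. 71 (2019).

\bibitem{EHSSTW} S.~Evington, S.~Hua, C.~Schafhauser, A.~Seth,
A.~Tikuisis, and S.~White, \emph{Regular simple nuclear C*-algebras},
arXiv:2610.09390.

\bibitem{Ga} E.~Gardella, \emph{Equivariant $\cZ$-stability for amenable
actions}, arXiv:2611.00995.

\bibitem{Gl} S.~Glasner, \emph{Proximal flows}, Lecture Notes in Math.
517, Springer, 1976.

\bibitem{Ha} U.~Haagerup, \emph{Quasitraces on exact C*-algebras are
traces}, C. R. Math. Acad. Sci. Soc. R. Can. 36 (2014).

\bibitem{HO} I.~Hirshberg and J.~Orovitz, \emph{Tracially
$\cZ$-absorbing C*-algebras}, J. Funct. Anal. 265 (2013).

\bibitem{JRW} D.~Jekel, M.~Ryder, and S.~White, \emph{Selfless
W*-bundles}, arXiv:2612.41588.

\bibitem{KS} D.~Kerr and G.~Szab\'o, \emph{Almost finiteness and the
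small boundary property}, Comm. Math. Phys. 374 (2020).

\bibitem{KR} E.~Kirchberg and M.~R{\o}rdam, \emph{Central sequence
C*-algebras and tensorial absorption of the Jiang--Su algebra}, J. Reine
Angew. Math. 695 (2014).

\bibitem{Ki} A.~Kishimoto, \emph{Outer automorphisms and reduced crossed
products of simple C*-algebras}, Comm. Math. Phys. 81 (1981).

\bibitem{Li} H.~Lin, \emph{Strict comparison and stable rank one},
J. Funct. Anal. (2025).

\bibitem{OA1} OpenAI, \emph{Equivariant Jiang--Su stability for amenable
actions in the unital stably finite case}, preprint, 2026,
github.com/openai/math.

\bibitem{OA2} OpenAI, \emph{Cuntz comparison and Jiang--Su absorption},
preprint, 2026, github.com/openai/math.

\bibitem{OA3} OpenAI, \emph{Tracial projection methods and uniform
property Gamma}, preprint, 2026, github.com/openai/math.

\bibitem{Oz} N.~Ozawa, \emph{Proximality and selflessness for group
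C*-algebras}, preprint, 2025.

\bibitem{PR} J.~Packer and I.~Raeburn, \emph{Twisted crossed products of
C*-algebras}, Math. Proc. Cambridge Philos. Soc. 106 (1989).

\bibitem{Po} S.~Popa, \emph{Free-independent sequences in type II$_1$
factors and related problems}, Ast\'erisque 232 (1995).

\bibitem{PV} S.~Popa and S.~Vaes, \emph{On the optimal paving over MASAs
in von Neumann algebras}, Proc. Sympos. Pure Math. 93 (2016).

\bibitem{Ro} L.~Robert, \emph{Strict comparison and selflessness},
arXiv:2609.15776.

\bibitem{Ro04} M.~R{\o}rdam, \emph{The stable and the real rank of
$\cZ$-absorbing C*-algebras}, Internat. J. Math. 15 (2004).

\bibitem{Ru} M.~B.~Ruskai, \emph{Inequalities for traces on von Neumann
algebras}, Comm. Math. Phys. 26 (1972).

\bibitem{Th} H.~Thiel, \emph{Ranks of operators and pureness of
C*-algebras}, arXiv:2610.06761.

\bibitem{To09} A.~S.~Toms, \emph{Comparison theory and smooth minimal
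C*-dynamics}, Comm. Math. Phys. 289 (2009).

\bibitem{To26} A.~S.~Toms, \emph{Schubert calculus and uniform property
$\Gamma$}, arXiv:2606.12188.

\bibitem{Vi} J.~Villadsen, \emph{On the stable rank of simple
C*-algebras}, J. Amer. Math. Soc. 12 (1999).

\bibitem{VDN} D.~Voiculescu, K.~Dykema, and A.~Nica, \emph{Free random
variables}, CRM Monograph Series 1, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
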